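\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,hyperref}
\usepackage[a4paper,hmargin=2.5cm,vmargin=3cm]{geometry}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\X}{\mathbb{X}}
\newcommand{\RR}{\mathcal{R}}
\newcommand{\vol}{\mathrm{vol}}
\newcommand{\id}{\mathrm{id}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\disp}{disp}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\osc}{osc}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem*{question}{Question}
\numberwithin{equation}{section}

\title{Equivariant rectification of Delone sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Furstenberg asked whether the returns of an $\R^d$-action to a cross-section can be organized, measurably and with bounded distortion, into an action of $\Z^d$. This is known to fail in general, because the Delone sets of return times need not be biLipschitz equivalent to a lattice. We prove that in every dimension this is the only obstruction: if almost every set of return times is rectifiable, then the rectifications can be chosen measurably and equivariantly. No assumption is made on discrepancy, repetitivity or local complexity. More generally, an ergodic measure preserving equivalence relation whose classes are biLipschitz equivalent to $\Z^d$ is generated by a $\Z^d$-action with biLipschitz orbit maps after an extension by the orthogonal group, and we determine when the extension is unnecessary.
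\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}
A \emph{Delone set} is a subset of $\R^d$ whose points are uniformly separated and which comes within a bounded distance of every point of $\R^d$. It is \emph{rectifiable} if it admits a biLipschitz bijection onto $\Z^d$. We assume throughout that $d\ge2$.

Delone sets arise in dynamics as sets of return times. Consider a free Borel action $(x,t)\mapsto x+t$ of $\R^d$ on a standard Borel space $X$, with an ergodic invariant probability measure $\mu$. A Borel set $Y\subset X$ is a \emph{Delone cross-section} if
\[
\Lambda_x=\{t\in\R^d\mid x+t\in Y\}
\]
is a Delone set for every $x$. A cross-section of a one-parameter flow carries a first return map, and in higher dimensions the natural substitute is the following. We call $Y$ \emph{equivariantly rectifiable} if, after an invariant null set is discarded, there are a constant $L'$ and a free Borel action $T$ of $\Z^d$ on $Y$, whose orbits are the intersections of $Y$ with the $\R^d$-orbits, such that
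\begin{equation}\label{eq:equivariant}
T^ny=y+t\quad\Longrightarrow\quad |n|/L'\le |t|\le L'|n|.
\end{equation}
Such an action amounts to a measurable choice of biLipschitz bijections $\Lambda_x\to\Z^d$ that commutes with translations, up to additive constants.

The search for these actions led Furstenberg, in the 1960s, to ask whether all Delone sets are rectifiable, see \cite{BK2} and \cite[\S3]{SS2}. Burago and Kleiner \cite{BK1} and McMullen \cite{Mc} showed that they are not, and Cortez and Navas \cite{CN} found repetitive counterexamples. Thus the geometry of a single orbit can obstruct the existence of $T$. Our main result is that nothing else can.

\begin{thm}\label{thm:main}
Let $Y$ be a Delone cross-section of a free ergodic probability measure preserving action of $\R^d$. Then the following are equivalent.
\begin{enumerate}
\item The set $\Lambda_x$ is rectifiable for almost every $x$.
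\item The cross-section $Y$ is equivariantly rectifiable.
\end{enumerate}
If almost every $\Lambda_x$ admits an $L$-biLipschitz bijection onto $\Z^d$, then the constant $L'$ in \eqref{eq:equivariant} can be taken to depend only on $d$ and $L$.
\end{thm}

We deduce this from a statement in which there is no ambient action. A \emph{metric relation} is a countable Borel equivalence relation $\RR$ on a standard probability space $(Y,\nu)$, preserving $\nu$, together with a Borel function $\dist$ on $\RR$ that is a metric on each class $[y]$. We call it equivariantly rectifiable if, off an invariant null set, its classes are the orbits of a free Borel $\Z^d$-action $T$ with $|n|/L'\le\dist(y,T^ny)\le L'|n|$. A Borel cocycle $\beta:\RR\to O(d)$ defines a \emph{skew product} relation on $Y\times O(d)$, in which $(y,k)$ is related to $(y',\beta(y',y)k)$. Its classes project bijectively onto those of $\RR$ and inherit their metrics.

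\begin{thm}\label{thm:general}
Let $\RR$ be an ergodic metric relation, almost every class of which is biLipschitz equivalent to $\Z^d$.
\begin{enumerate}
\item $\RR$ is equivariantly rectifiable if and only if there is a Borel cocycle $c:\RR\to\R^d$ such that $c(y,\cdot)$ is a quasi-isometric embedding of $[y]$ for almost every $y$.
\item In all cases there are a Borel cocycle $\beta:\RR\to O(d)$ and an ergodic invariant probability measure for the skew product, projecting to $\nu$, for which the skew product is equivariantly rectifiable.
\end{enumerate}
\end{thm}

Part (2) may be viewed as a measurable Bieberbach theorem, and the extension in it cannot be omitted. Consider the quotient of the Bernoulli shift $\{0,1\}^{\Z^d}$ by the flip $n\mapsto -n$, with the Euclidean metric on each class. An equivariant rectification would lift to a flip invariant one of the shift. By Lemma \ref{lem:linear} below the lift would be asymptotic to a constant invertible matrix $A$, and flip invariance would give $A=-A$.

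The geometric core of the paper is the following gluing theorem, where $Q(R)=[-R,R]^d$. Its essential feature is that the constant $L^*$ does not depend on the width $\eta$ of the collar in which the gluing takes place.

\begin{thm}\label{thm:gluing}
For every $L$ there is $L^*=L^*(d,L)$ such that for every $\eta\in(0,1/2)$ there are $\delta,R_0>0$ with the following property. Let $R\ge R_0$, and let $G$ be an $L$-biLipschitz bijection of $\Z^d$ with $|G(n)-n|\le\delta R$ for $n\in Q(R)$. Then there is an $L^*$-biLipschitz bijection of $\Z^d$ that equals $G$ on $Q((1-\eta)R)$ and is the identity outside $Q(R)$.
\end{thm}

Here is an outline of the argument. Amenability provides a \emph{random} rectification whose law is equivariant. Since biLipschitz bijections cannot be averaged, the difficulty lies in removing the randomness. In \S\ref{sec:proof} we sample a rectification on each tile of a hierarchy of larger and larger tiles, and use Theorem \ref{thm:gluing} to insert each sample into the next one. Collars of different levels are disjoint, so the distortion does not accumulate. They are also thin, so almost every point eventually avoids them.

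For homeomorphisms of $\R^d$, gluing is made possible by Sullivan's deformation theorem \cite{Su,TV}. That theorem gives no control of the Jacobian, and by \cite{BK1,Mc} an arbitrary bounded Jacobian cannot be corrected by a biLipschitz map. In \S\ref{sec:tame} and \S\ref{sec:deformation} we therefore carry out Sullivan's construction within the class of maps with Lipschitz Jacobian, where Moser's method \cite{Mo} applies. In \S\ref{sec:gluing} we return to the lattice by a marriage argument modeled on that of Laczkovich \cite{La}.

Our starting point is the work of Smilansky and Solomon \cite{SS1}, who studied bounded displacement equivalence on an entire minimal space of Delone sets, and asked for the number of biLipschitz classes in such a space. We do not consider that counting question, but rather whether the equivalences with the lattice can be made coherent across the space. The known sufficient conditions for rectifiability, such as \cite{BK2,So,ACG,HKW,Ha}, concern one set at a time. In ergodic theory, Katok's special representation theorem \cite{Ka} and its Borel version by Slutsky \cite{Sl} construct \emph{some} cross-section that carries a $\Z^d$-action, whereas in Theorem \ref{thm:main} the cross-section is prescribed.

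Our proof discards a null set, and we do not know whether this is needed.

\begin{question}
Does a minimal space of non-periodic rectifiable Delone sets admit a Borel equivariant rectification that is defined everywhere?
\end{question}

\subsection{Consequences of Theorem \ref{thm:main}}

\subsubsection{Minimal spaces:}
Let $\X$ be a space of Delone sets that is compact in the Chabauty--Fell topology and minimal under translations. Then $Y=\{\Lambda\in\X\mid 0\in\Lambda\}$ is a Delone cross-section. By a diagonal argument, the existence of an $L$-biLipschitz bijection onto $\Z^d$ passes from a Delone set to all of its orbit closure. This gives a dichotomy.

\begin{cor}\label{cor:minimal}
Assume that the sets in $\X$ have no non-zero period. Then either no set in $\X$ is rectifiable, or $Y$ is equivariantly rectifiable with respect to every ergodic invariant measure on $\X$, with one constant $L'$.
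\end{cor}

\subsubsection{Substitution tilings and cut-and-project sets:}
Rectifiability is known for linearly repetitive Delone sets \cite{ACG}, which include the vertex sets of Penrose tilings. It is also known for almost all nets arising from linear toral flows with regular sections \cite{HKW}, and for planar cut-and-project sets of codimension one with an interval window \cite{Ha}.

\begin{cor}
The orbit closure of each of these sets is equivariantly rectifiable with respect to every ergodic invariant measure for which almost every set has no non-zero period.
\end{cor}

\subsubsection{Uniformly spread sets:}
A Delone set that is a bounded displacement of a lattice is rectifiable, so Theorem \ref{thm:main} applies to cross-sections with such return times. The analogous statement with bounded displacement in the conclusion meets a dynamical obstruction. Indeed, if $t-\alpha n$ is bounded in \eqref{eq:equivariant} for some $\alpha>0$, then this cocycle is a coboundary, and the $\R^d$-action has a non-constant eigenfunction.

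\section{Maps with Lipschitz Jacobian}\label{sec:tame}

\subsection{Notations}
We use the Euclidean norm. The open ball of radius $r$ about $x$ is $B(x,r)$, and $B=B(0,1)$. The open $r$-neighborhood of a set $A$ is $A^{(+r)}$, and $\lfloor x\rfloor$ is the coordinatewise integer part of $x$. For a map $f$ we write $J_f=|\det Df|$ and $\disp(f)=\sup|f(x)-x|$, the supremum being over the domain of $f$.

A map $f$ from an open subset of $\R^d$ to $\R^d$ is \emph{$L$-tame} if every point has a neighborhood on which $f$ is $L$-biLipschitz and $J_f$ agrees almost everywhere with an $L$-Lipschitz function. The same definition is used on Riemannian manifolds. Tame maps are local homeomorphisms, by invariance of domain. Compositions and local inverses of $L$-tame maps are tame, with constants depending only on $d$ and $L$. A smooth local diffeomorphism is tame on each relatively compact open set, and an $L$-tame homeomorphism of $\R^d$ is $L$-biLipschitz.

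We will often use two elementary facts. First, a proper local homeomorphism of $\R^d$ is a covering, and hence a homeomorphism. Second, if a continuous map on a convex set is locally $M$-Lipschitz off a point or a sphere, then it is $M$-Lipschitz, because a line meets the exceptional set at most twice.

\begin{lem}\label{lem:inverse}
Let $f$ be a local homeomorphism on $B(x,r)$ with $\disp(f)\le\delta<r/4$. Then $f$ is injective on $B(x,r-3\delta)$, and the image of this ball contains $B(x,r-4\delta)$.
\end{lem}

\begin{proof}
Let $U$ be the preimage of $B(x,r-2\delta)$. The map $f:U\to B(x,r-2\delta)$ is proper, so it is a covering, and each component of $U$ is mapped homeomorphically onto the ball. The connected set $B(x,r-3\delta)$ lies in one component, and it contains every preimage of every point of $B(x,r-4\delta)$.
\end{proof}

In particular, a tame map with small displacement has a tame inverse with small displacement away from the boundary of its domain.

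\subsection{Correcting the Jacobian}
The next lemma is Moser's argument \cite{Mo} for Lipschitz vector fields.

\begin{lem}\label{lem:moser}
Let $\rho_0,\rho_1:\R^d\to[1/M,M]$ be measurable, and put $\rho_t=(1-t)\rho_0+t\rho_1$. Let $V$ be a bounded Lipschitz vector field with $\dv V=\rho_0-\rho_1$, such that $V/\rho_t$ is $M$-Lipschitz for every $t\in[0,1]$. Then there is an $e^M$-biLipschitz homeomorphism $\varphi$ of $\R^d$ that fixes the zeros of $V$ and satisfies
\[
\disp(\varphi)\le M\sup|V|,\qquad \varphi_*(\rho_0\vol)=\rho_1\vol .
\]
In particular, if $J_g=\rho_0$ then $J_{g\circ\varphi^{-1}}=\rho_1$.
\end{lem}

\begin{proof}
Let $\varphi_t$ be the flow of $V/\rho_t$ and put $\varphi=\varphi_1$. Only the identity of measures needs proof. For $u\in C_c^\infty(\R^d)$, the function $u_t=u\circ\varphi_1\circ\varphi_t^{-1}$ is Lipschitz in space and time, and $\rho_t\partial_tu_t+V\cdot\nabla u_t=0$ almost everywhere. Hence
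\[
\frac{d}{dt}\int u_t\rho_t=-\int\dv(u_tV)=0,
\]
and so $\int (u\circ\varphi)\rho_0=\int u\rho_1$.
\end{proof}

The maps constructed in \S\ref{sec:deformation} will at first have Jacobians that oscillate near a point or near a sphere. In the next two lemmas $\Sigma$ is either $\{0\}$ or $\partial B$, and $\tau(z)=\dist(z,\Sigma)$. The first lemma is proved in Appendix \ref{app}.

\begin{lem}\label{lem:div}
Let $w$ be locally Lipschitz on $B\smallsetminus\Sigma$, with $|w|\le M$ and $|\nabla w|\le M/\tau$. If $\Sigma=\partial B$, assume also that $\int_Bw=0$. Then there is a $C(d)M$-Lipschitz vector field $V$ on $\overline B$ that vanishes on $\Sigma$ and satisfies $\dv V=w$. For fixed $M$, if $w$ tends to zero locally uniformly on $B\smallsetminus\Sigma$, then $V$ tends to zero uniformly.
\end{lem}

When $\Sigma=\partial B$ we extend $V$ by zero to $\R^d$.

\begin{lem}\label{lem:remove}
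Fix $M$ and a smooth function $\chi:\R^d\to[0,1]$. Let $g:B(0,2)\to\R^d$ be injective and locally $M$-biLipschitz. Assume that $J_g$ is locally Lipschitz on $B\smallsetminus\Sigma$ with $|\nabla J_g|\le M/\tau$, and that $(1-\chi)(J_g-1)$ is $M$-Lipschitz. If $\Sigma=\{0\}$, assume that $\chi$ has compact support in $B$. If $\Sigma=\partial B$, assume that $g$ is the identity outside $B$.

If $\disp(g)$ is small enough, then there is an $M'$-tame map $\tilde g$ on $B(0,2)$ that equals $g$ outside $B$ and on $\{\chi=0\}$. Here $M'$ depends only on $d,M,\chi$, and $\disp(\tilde g)$ tends to zero with $\disp(g)$, uniformly in $g$.
\end{lem}

\begin{proof}
Let $V$ be given by Lemma \ref{lem:div} for $w=J_g-1$. When $\Sigma=\partial B$ we have $g(B)=B$, so $\int_Bw=0$ as required. By Lemma \ref{lem:inverse}, the mean of $w$ over a ball of radius $t$ is $O(\disp(g)/t)$. In view of the gradient bound, $w$ tends to zero locally uniformly on $B\smallsetminus\Sigma$ as $\disp(g)\to0$. Thus $\sup|V|\to0$.

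Put $\rho_0=J_g$ and
\[
\rho_1=\rho_0-\dv(\chi V)=1+(1-\chi)w-\nabla\chi\cdot V,
\]
and extend both functions by $1$ outside $B(0,2)$. The function $\rho_1$ is Lipschitz on $B(0,2)$. It is bounded away from zero, since $1+(1-\chi)w$ is a convex combination of $1$ and $J_g$, and $V$ is small. On $B\smallsetminus\Sigma$ we have $|V|\le C\tau$ and $|\nabla\rho_t|\le C/\tau$, so the fields $\chi V/\rho_t$ are uniformly Lipschitz. Apply Lemma \ref{lem:moser} to $\chi V$ and take $\tilde g=g\circ\varphi^{-1}$.
\end{proof}

\section{Extending maps that are close to the identity}\label{sec:deformation}

Each construction in this section starts from an $L$-tame map $f$, and $\disp(f)$ is assumed to be smaller than a constant depending on $d$ and $L$. All auxiliary smooth objects are fixed in advance and depend only on $d$. We call a resulting map \emph{controlled} if it is tame with a constant depending only on $d$ and $L$, and if its displacement tends to zero with $\disp(f)$, uniformly for fixed $d$ and $L$. We will prove the following proposition.

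\begin{prop}\label{prop:deformation}
Let $A\subset\R^d$, and let $f$ be an $L$-tame map on $A^{(+1)}$ with small displacement. Then there is a controlled homeomorphism of $\R^d$ that equals $f$ on $A$ and is the identity outside $A^{(+1)}$. The bounds do not depend on $A$.
\end{prop}

The scheme of the proof is that of Edwards and Kirby \cite{EK}, with Sullivan's replacement of the torus by a hyperbolic manifold \cite{Su}, see also \cite{TV}. The first lemma is a form of the wrapping trick of Edwards. What we add to these arguments is the control of the Jacobian.

\begin{lem}\label{lem:filling}
Let $f$ be $L$-tame on $\{1/2<|z|<5\}$, with small displacement. Then there is a controlled map on $B(0,5)$ that equals $f$ where $|z|>1.8$.
\end{lem}

\begin{proof}
Fix a radial diffeomorphism $\kappa$ of $\R^d$ with $\kappa(z)=z$ for $|z|\le5/4$ and $\kappa(z)=2z$ for $|z|\ge7/4$. Put $f_1(z)=f(2z)/2$, and on $\{0.9<|z|<2.2\}$ define the controlled map
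\[
F=f\circ(\kappa^{-1}\circ f^{-1}\circ \kappa)\circ f_1 .
\]
For $|z|>1.8$ the last two factors cancel and $F=f$. For $|z|<1.1$ the first two cancel and $F=f_1$. Consequently the formulas
\[
g(z)=f(z)\quad(|z|>1.8),\qquad g(z)=2^{-j}F(2^jz)\quad(0.9<2^j|z|<2.2,\ j\ge0)
\]
agree wherever two of them apply. Set $g(0)=0$.

We have $|g(z)-z|\le\varepsilon|z|$, where $\varepsilon$ tends to zero with $\disp(f)$. Thus $g(z)\ne0$ for $z\ne 0$, and two points with the same image are close relative to their norms. By Lemma \ref{lem:inverse}, $g$ is injective on $B(0,2)$. For some $M=M(d,L)$ it is locally $M$-biLipschitz off the origin, hence also at the origin, and scaling gives $|\nabla J_g(z)|\le M/|z|$. Now apply Lemma \ref{lem:remove} with $\Sigma=\{0\}$ and with $\chi=1$ near $0$.
\end{proof}

Write $\R^d=\R^k\times\R^n$ with $n\ge1$ and coordinates $(x,y)$, and let $B^n(r)$ be the open ball of radius $r$ about $0$ in $\R^n$. We use the following theorem of Sullivan \cite{Su}, which rests on his work with Deligne and on Hirsch's immersion theorem: \emph{for every $n$ there are a closed hyperbolic $n$-manifold $N$, a point $p\in N$ and a smooth immersion $\alpha:N\smallsetminus\{p\}\to\R^n$.} For $n=1$ one takes a circle.

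\begin{lem}\label{lem:handle}
There is $r=r(d)\in(0,1/2)$ with the following property. Let $f$ be $L$-tame on $\R^k\times B^n(1)$, with small displacement, and equal to the identity where $|x|\ge1/10$. Then there is a controlled homeomorphism of $\R^d$ that equals $f$ on $\R^k\times B^n(r)$ and is the identity outside $B$.
\end{lem}

\begin{proof}
Put $\lambda(y)=(1-|y|^2)/2$, and give $B^n(1)$ the hyperbolic metric $|dy|/\lambda$. Let $\pi:B^n(1)\to N$ be the universal covering, with $\pi(0)\ne p$. After composing $\alpha$ with a smooth embedding of $\R^n$ into itself, we may assume that $\alpha\circ\pi$ is the identity near $0$ and that $\alpha$ takes values in $B^n(1/4)$. Fix closed embedded balls $D\subset\operatorname{int}D'$ about $p$, with $\pi(0)\notin D'$. Define
\[
\Psi(x,y)=(\lambda(y)x,y),\qquad (x,y)\in\R^k\times B^n(1).
\]
The map $f'=\Psi^{-1}\circ f\circ\Psi$ is controlled on $\R^k\times B^n(1/2)$, and is the identity where $|x|\ge1/3$.

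Pull $f'$ back by $\id\times\alpha$, using at each point the branch of $\alpha^{-1}$ through that point. By compactness this gives a controlled map from $\R^k\times(N\smallsetminus D)$ to $\R^k\times N$. Extend it by the identity where $|x|>1/3$. It is then defined outside the compact set $K=\{|x|\le1/3\}\times D$. The open set $\{|x|<1/2\}\times\operatorname{int}D'$ is diffeomorphic to $\R^d$, by a fixed diffeomorphism that takes $K$ into $B(0,1/2)$. Applying Lemma \ref{lem:filling} in this chart, we obtain a controlled map of the whole of $\R^k\times N$.

Let $\tilde f$ be the lift of this map to $\R^k\times B^n(1)$ that is close to the identity. It is controlled with respect to the product of the Euclidean and hyperbolic metrics. It is therefore proper, and so it is a homeomorphism. It is the identity where $|x|\ge1/2$, and it equals $f'$ on $\R^k\times B^n(r)$ for a fixed small $r$.

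Define $g=\Psi\circ\tilde f\circ\Psi^{-1}$ where $|y|<1$, and $g=\id$ elsewhere. Then $g=f$ on $\R^k\times B^n(r)$, and $g$ moves only points of the set
\[
W=\{(x,y)\mid |y|<1,\ |x|\le\lambda(y)/2\}.
\]
For $z=(x,y)\in W$ we have $\lambda(y)\le1-|z|^2\le2\lambda(y)$. In particular $W\subset B$.

On $\{|x|<1\}$ the derivative of $\Psi$, from the product metric to the Euclidean metric, is $\lambda$ times a map that is bounded together with its inverse, and the Jacobian of $\Psi$ is $\lambda^d$. Moreover, $\log\lambda$ is $1$-Lipschitz in the hyperbolic metric. It follows that $|g(z)-z|\le\varepsilon\lambda(y)$ on $W$, where $\varepsilon$ tends to zero with $\disp(f)$, and that $g$ is locally $M$-biLipschitz off $\partial B$ for some $M=M(d,L)$. Hence $g$ is an $M$-biLipschitz homeomorphism of $\R^d$. Finally, the function
\[
J_g\circ\Psi=J_{\tilde f}\cdot\big((\lambda\circ\tilde f)/\lambda\big)^d
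\]
is Lipschitz in the product metric. After increasing $M$, this gives $|\nabla J_g(z)|\le M/(1-|z|)$ on $B$.

Apply Lemma \ref{lem:remove} with $\Sigma=\partial B$ and with a function $\chi$ that vanishes where $|y|\le1/2$ and equals $1$ where $|y|\ge3/4$. Its hypothesis on $(1-\chi)(J_g-1)$ holds because $W\cap\{|y|\le3/4\}$ is a compact subset of $B$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:deformation}]
Divide $\R^d$ into closed cubes of diameter $1/4$, let $r_{-1}$ be their side length, and let $\mathcal K$ be the union of the cubes that meet $A$. We construct controlled homeomorphisms $g_0,\dots,g_d$, each equal to the identity outside $A^{(+1)}$, and numbers $r_k=r_k(d)>0$ for $k<d$, such that
\[
f_k=g_k^{-1}\circ\dots\circ g_0^{-1}\circ f
\]
is the identity on the $r_k$-neighborhood of the $k$-skeleton of $\mathcal K$ when $k<d$, and on $\mathcal K$ when $k=d$. Then $g_0\circ\dots\circ g_d$ is the required map.

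Put $f_{-1}=f$, let $k<d$, and suppose that $f_{k-1}$ has been constructed. For a $k$-face $P$ of $\mathcal K$, let $P'$ be the set of its points at distance more than $r_{k-1}/4$ from its relative boundary $\partial P$, with $P'=P$ if $k=0$. Put $t=r_{k-1}/10$ and $n=d-k$. In coordinates $x$ along $P$ and $y$ normal to $P$, consider the handle $P'\times B^n(t)$. It is disjoint from the $t$-neighborhood of every other $k$-face, and $f_{k-1}$ is the identity on the part of the handle where $\dist(x,\partial P)\le r_{k-1}/2$.

Fix a diffeomorphism $\gamma:P'\to\R^k$ that takes $\{\dist(x,\partial P)\ge r_{k-1}/3\}$ into $\{|x|<1/10\}$, and apply Lemma \ref{lem:handle} in the chart $(x,y)\mapsto(\gamma(x),y/t)$. We get a controlled homeomorphism that is the identity outside the handle and equals $f_{k-1}$ on $P'\times B^n(rt)$. Let $g_k$ be the product of these homeomorphisms over all $k$-faces, and put $r_k=rt$. A point within $r_k$ of $P$ either lies in $P'\times B^n(rt)$, or is fixed by $f_{k-1}$ and lies in no handle. In both cases it is fixed by $f_k$.

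Finally, $f_{d-1}$ is the identity near the boundary of every cube of $\mathcal K$. Its restriction to $\mathcal K$, extended by the identity, is a proper tame map of $\R^d$. It is thus a homeomorphism, and we take it as $g_d$.
\end{proof}

\section{Gluing biLipschitz bijections of the lattice}\label{sec:gluing}

In this section $C$ denotes constants that depend only on $d$ and $L$. We will use the identity
\begin{equation}\label{eq:segment}
b(\cdot-p)-b(\cdot-q)=\dv\Big((q-p)\int_0^1b\big(\cdot-p-t(q-p)\big)\,dt\Big),
\end{equation}
which holds for every Lipschitz function $b$ and all $p,q\in\R^d$.

We begin by passing from the lattice to $\R^d$. BiLipschitz extensions from Delone sets were constructed in the plane by Dymond and Kalu\v za \cite{DK}, and in all dimensions in \cite[\S14]{Al}. We do not use these results, since we need the homeomorphism to preserve volume.

\begin{prop}\label{prop:volume}
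For every $L$-biLipschitz bijection $G$ of $\Z^d$ there is a volume preserving $C$-biLipschitz homeomorphism $\widehat G$ of $\R^d$ with $|\widehat G(n)-G(n)|\le C$ for all $n\in\Z^d$.
\end{prop}

\begin{proof}
For $s>0$ put $G_s(x)=G(\lfloor sx\rfloor)/s$. Let $\ell=2^d$, divide $\R^d$ into closed cubes of side $2\ell+2$, and color them with $\ell$ colors according to the parities of their coordinates.

Given $\varepsilon>0$, there is $s=s(d,L,\varepsilon)$ such that for each of these cubes $K$, the map $G_s$ is within $\varepsilon$ of a volume preserving $L$-biLipschitz homeomorphism $P_K$ of $\R^d$ on the set $K^{(+\ell+1)}$. Otherwise, take a sequence of counterexamples with $s\to\infty$, translate them to the origin, and pass to a locally uniform limit. The limit is an $L$-biLipschitz homeomorphism. It preserves volume, because $G_s$ sends $\vol$ to the normalized counting measure on $s^{-1}\Z^d$. This is a contradiction.

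Let $U_i$ be the union of the cubes of the first $i$ colors. We construct by induction tame maps $\Phi_i$ on $U_i^{(+\ell+1-i)}$, with constants depending only on $d$ and $L$, whose uniform distance from $G_s$ tends to zero with $\varepsilon$. For $i=0$ there is nothing to do. For a cube $K$ of color $i+1$, apply Proposition \ref{prop:deformation} to
\[
f=P_K^{-1}\circ\Phi_i,\qquad A=U_i^{(+\ell-i)}\cap K^{(+\ell-i)},
\]
and call the result $g_K$. Define $\Phi_{i+1}$ to be $P_K\circ g_K$ on each of the pairwise disjoint sets $K^{(+\ell-i)}$, and $\Phi_i$ on $U_i^{(+\ell-i)}$. The definitions agree on the overlaps.

Now fix $\varepsilon=\varepsilon(d,L)$ small enough for all $\ell$ steps, and put $\Phi(x)=s\Phi_\ell(x/s)$. This map is $C$-tame on $\R^d$ and is within $C$ of $G(\lfloor x\rfloor)$. So it is proper, and is a $C$-biLipschitz homeomorphism.

It remains to correct $\rho=J_\Phi$. The bijection $\Theta(x)=G^{-1}(\lfloor x\rfloor)+x-\lfloor x\rfloor$ preserves volume and is within $C$ of $\Phi^{-1}$. For a fixed smooth probability density $\omega$ supported in $B$, we have
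\begin{align*}
\rho*\omega-1&=\int\big(\omega(\cdot-\Phi^{-1}(x))-\omega(\cdot-\Theta(x))\big)\,dx,\\
\rho-\rho*\omega&=\int\omega(x)\big(\rho-\rho(\cdot-x)\big)\,dx .
\end{align*}
By \eqref{eq:segment}, both are divergences of vector fields that are bounded by $C$ and are $C$-Lipschitz. Apply Lemma \ref{lem:moser} with $\rho_0=\rho$ and $\rho_1=1$, and take $\widehat G=\Phi\circ\varphi^{-1}$.
\end{proof}

One cannot prove Theorem \ref{thm:gluing} simply by cutting off $\widehat G$ and rounding to the lattice. The bounded difference between $G$ and $\widehat G$ may carry a net flux of points through the inner cube, and returning this flux through the collar requires displacements of order $1/\eta$. In Steps 2 and 3 below, the flux is absorbed into a homeomorphism whose distortion does not depend on $\eta$. For a continuous function $u$, we write $\osc_ru(x)$ for the oscillation of $u$ on $B(x,r)$.

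\begin{proof}[Proof of Theorem \ref{thm:gluing}]
Put
\[
s=\eta R/9,\qquad Q_j=Q((1-\eta)R+js),\qquad S_{i,j}=Q_j\smallsetminus Q_i,
\]
so that $Q_9=Q(R)$. The notation $o(\cdot)$ refers to $\delta\to0$ and $R\to\infty$, with $d,L,\eta$ fixed. The constants $C$ do not depend on $\eta$.

\smallskip\noindent\emph{Step 1: a continuous cut-off.}
The map $\widehat G$ of Proposition \ref{prop:volume} has displacement $o(s)$ on $Q_6$. Apply Proposition \ref{prop:deformation} to $x\mapsto\widehat G(sx)/s$ with $A=s^{-1}Q_5$, and scale back. This gives a $C$-biLipschitz homeomorphism $\Phi$ with $\disp(\Phi)=o(s)$, which equals $\widehat G$ on $Q_5$ and is the identity outside $Q_6$. The density $\rho=J_{\Phi^{-1}}$ of $\Phi_*\vol$ is $(C/s)$-Lipschitz, and equals $1$ outside $S_{4,6}$.

For $n\in\Z^d$, let $h(n)=G(n)$ if $n\in Q_5$ and $h(n)=\Phi(n)$ otherwise. Then $|h-\Phi|\le C$ on $\Z^d$. Let $\zeta$ be the counting measure on $\Z^d$, and set
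\[
\theta=h_*\zeta-\zeta-(\rho-1)\vol .
\]
We have $G^{-1}(Q_4\cap\Z^d)\subset Q_5$, and $h$ maps no point outside $Q_5$ into $Q_4$. Also, $h$ maps $Q_6\cap\Z^d$ into $Q_6$ and fixes all other lattice points. Thus $\theta$ is carried by $S_{4,6}$ and has total mass zero. For compactly supported continuous $u$,
\begin{equation}\label{eq:global}
\Big|\int u\,d\theta\Big|\le\int\big|u(h(\lfloor x\rfloor))-u(\Phi(x))\big|\,dx+\int\big|u(\lfloor x\rfloor)-u(x)\big|\,dx\le C\int_{\R^d}\osc_Cu .
\end{equation}

\smallskip\noindent\emph{Step 2: isolating the flux.}
Take a smooth partition of unity $(\psi_i)$ formed by the translates of one function along a grid of mesh comparable to $s$, with $\psi_i$ supported in a ball $B_i$ of radius $s/4$ and $|\nabla\psi_i|\le C/s$. Let $I$ be the set of indices for which $B_i$ meets $S_{4,6}$. The doubled balls $2B_i$, $i\in I$, lie in $S_{3,7}$ and have bounded overlap. Put
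\[
b_i=\psi_i\Big/\int\psi_i,\qquad \sigma=\sum_{i\in I}b_i\int\psi_i\,d\theta .
\]
By \eqref{eq:global} we have $|\int\psi_i\,d\theta|\le Cs^{d-1}$, so $|\sigma|\le C/s$.

Let $u$ be continuous, and put $u_i=\int ub_i$. The Poincar\'e inequality, applied to a mollification of $u$ at unit scale, gives
\[
\int_{2B_i}|u-u_i|\le Cs\int_{2B_i}\osc_1u .
\]
For large $s$, the function $\osc_C(\psi_i(u-u_i))$ vanishes outside $2B_i$, and is at most $C\osc_Cu+C|u-u_i|/s$. Therefore \eqref{eq:global} yields
\begin{equation}\label{eq:local}
\Big|\int u\,d(\theta-\sigma\vol)\Big|=\Big|\sum_{i\in I}\int\psi_i(u-u_i)\,d\theta\Big|\le C\int_{S_{3,7}}\osc_Cu .
\end{equation}

\smallskip\noindent\emph{Step 3: absorbing the flux.}
Write $\rho+\sigma-1=\sum_{i\in I}w_i$, where
\[
w_i=\psi_i(\rho-1)+b_i\int\psi_i\,d\theta .
\]
Each $w_i$ is supported in $B_i$ and is $(C/s)$-Lipschitz. The numbers $a_i=\int w_i$ sum to zero, and $a_i=o(s^d)$ because $\int\psi_i(\rho-1)=\int(\psi_i\circ\Phi-\psi_i)$. By Lemma \ref{lem:div}, rescaled to $B_i$, the function $w_i-a_ib_i$ is the divergence of a $C$-Lipschitz field that vanishes outside $B_i$.

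Since $d\ge2$, the shell $S_{4,6}$ is connected, and so is the intersection graph of the balls $B_i$, $i\in I$. The size of this graph is bounded in terms of $d$ and $\eta$. Summing along a spanning tree, we can write
\[
\sum_i a_ib_i=\sum_{ij}t_{ij}(b_i-b_j),
\]
where the sum is over edges and $|t_{ij}|\le\sum_i|a_i|=o(s^d)$. By \eqref{eq:segment}, each term is the divergence of an $o(1)$-Lipschitz field supported in $2B_i\cup2B_j$.

Altogether $\rho+\sigma-1=\dv V$, where $V$ vanishes outside $S_{3,7}$, is $C$-Lipschitz, and satisfies $|V|\le Cs$. The function $\rho+\sigma$ is $(C/s)$-Lipschitz and lies between $1/C$ and $C$. Lemma \ref{lem:moser} therefore provides a $C$-biLipschitz homeomorphism $\varphi$, equal to the identity outside $S_{3,7}$, with $\varphi_*((\rho+\sigma)\vol)=\vol$. For $p=\varphi\circ h$ we get
\[
p_*\zeta-\zeta=\varphi_*(\theta-\sigma\vol)+\big(\varphi_*(\zeta-\vol)-(\zeta-\vol)\big).
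\]
Integrate $u$ against this measure. The first term is bounded by applying \eqref{eq:local} to $u\circ\varphi$. The second contributes $\int(v(\lfloor x\rfloor)-v(x))\,dx$, where $v=u\circ\varphi-u$ vanishes outside $S_{3,7}$. Since $\varphi$ is $C$-biLipschitz, both contributions are at most $C\int_{S_{2,8}}\osc_Cu$.

Let $N_0=p^{-1}(S_{1,9})$ and $N_1=\Z^d\cap S_{1,9}$. As $p_*\zeta=\zeta$ outside $S_{3,7}$, the map $p$ sends $\Z^d\smallsetminus N_0$ bijectively onto $\Z^d\smallsetminus N_1$. We have shown that for some $C_1=C_1(d,L)$ and every continuous $u$,
\begin{equation}\label{eq:hall}
\Big|\sum_{n\in N_0}u(p(n))-\sum_{m\in N_1}u(m)\Big|\le C_1\int_{S_{2,8}}\osc_{C_1}u .
\end{equation}
In particular $\#N_0=\#N_1$.

\smallskip\noindent\emph{Step 4: matching.}
The map $p$ is within $C$ of the $C$-biLipschitz homeomorphism $\varphi\circ\Phi$. Increasing $C_1$ and taking $s$ large, we may assume that every point of $S_{2,8}$ is within $C_1$ of both $p(N_0)$ and $N_1$.

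Let $E\subset N_0$ be non-empty, let $r\ge10C_1$, and put $t(x)=\dist(x,p(E))$. Let $u$ be $1$ where $t\le r$, $0$ where $t\ge2r$, and affine in $t$ in between. Set
\[
E'=\{m\in N_1\mid t(m)\le3r\},\qquad W=\{x\in S_{2,8}\mid r-C_1\le t(x)\le2r+C_1\}.
\]
By \eqref{eq:hall},
\[
\#E'-\#E\ \ge\ \sum_{m\in E'}(1-u(m))+\sum_{n\in N_0\smallsetminus E}u(p(n))-\frac{2C_1^2}{r}\vol(W).
\]
Every $x\in W$ is within $C_1$ of some $m\in E'$ and of some $p(n)$ with $n\in N_0\smallsetminus E$, and then $1-u(m)+u(p(n))\ge1/2$. Integrating over $W$ shows that the two sums add up to at least $\vol(W)/(2\vol(B(0,C_1)))$. Hence $\#E'\ge\#E$ for a suitable $r=r(d,L)$.

By Hall's marriage theorem there is a bijection $H:N_0\to N_1$ with $|H-p|\le3r$. Extend it by $p$ to a bijection of $\Z^d$. It is within a constant of $\varphi\circ\Phi$, and distinct lattice points are at distance at least $1$. So $H$ is $L^*$-biLipschitz with $L^*=L^*(d,L)$. By construction, $H=G$ on $Q_0$ and $H=\id$ outside $Q_9$.
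\end{proof}

\section{Proof of Theorems \ref{thm:main} and \ref{thm:general}}\label{sec:proof}

Let $\RR$ be as in Theorem \ref{thm:general}. We discard invariant null sets without further mention. By ergodicity there is one constant $L$ such that every class admits an $L$-biLipschitz bijection onto $\Z^d$. We call such a bijection a \emph{chart}.

Let $\Omega$ be the set of pairs $(y,F)$, where $F$ is a chart of $[y]$ with $F(y)=0$. Recording the sequence $(F^{-1}(n))_{n}$ identifies $\Omega$ with a Borel subset of $Y^{\Z^d}$. \emph{Re-rooting} at $y'\in[y]$ replaces $(y,F)$ by $(y',F-F(y'))$. Re-rooting at $F^{-1}(n)$ defines a free action $S$ of $\Z^d$ on $\Omega$, whose orbits project bijectively onto the classes. The fibers of $\Omega\to Y$ are compact for pointwise convergence, since balls in $[y]$ are finite.

A \emph{random chart} is a Borel family $(m_y)$ of probability measures on these fibers, such that re-rooting at $y'$ takes $m_y$ to $m_{y'}$. Every partial Borel bijection with graph in $\RR$ preserves $\nu$, and it lifts to $\Omega$ as a map that is piecewise of the form $S^n$. Conversely, every $S^n$ is piecewise such a lift. It follows that random charts are exactly the disintegrations of the $S$-invariant probability measures $m$ on $\Omega$ that project to $\nu$.

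The classes have polynomial growth, so $\RR$ is amenable \cite{Kai}. By \cite{CFW} it is an increasing union of Borel equivalence relations $\RR_j$ with finite classes. Choose measurably a chart for each $\RR_j$-class, and re-root it at each point of that class. A weak limit, as $j\to\infty$, of the corresponding families of point masses is a random chart; this is the fixed point property of amenable relations \cite{Zi}. Since $\nu$ is ergodic, almost every ergodic component of the resulting measure also projects to $\nu$. We may therefore fix a random chart for which $m$ is \emph{ergodic}.

The following form of the ergodic theorem is well known, compare \cite{BD}.

\begin{lem}\label{lem:linear}
Let $b(z,n)\in\R^d$ be a measurable cocycle over a probability measure preserving $\Z^d$-action $S$, with $|b(z,n)|\le C|n|$. Then there is an invariant measurable matrix function $A$ such that $b(z,n)=A(z)n+o(|n|)$ for almost every $z$.
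\end{lem}

\begin{proof}
For each $n$, the sequence $b(z,kn)/k$ converges almost everywhere by Birkhoff's theorem. The limit is invariant under the whole action, because $|b(S^lz,kn)-b(z,kn)|\le2C|l|$. It is therefore the conditional expectation of $b(\cdot,n)$ on the invariant sets, which is additive in $n$. Since $b(z,\cdot)$ is $C$-Lipschitz, convergence along the rational directions implies the assertion.
\end{proof}

Call a random chart \emph{aligned} if, for almost every $y$, two independent samples $F,F'$ of $m_y$ almost surely satisfy
\[
|F'(y')-F(y')|=o(\dist(y,y'))\qquad\text{as }\dist(y,y')\to\infty .
\]
Both theorems will follow from the next proposition.

\begin{prop}\label{prop:derandomize}
A metric relation with an aligned random chart is equivariantly rectifiable, with a constant $L'=L'(d,L)$.
\end{prop}

\begin{proof}
Let $L^*$ be the constant of Theorem \ref{thm:gluing} for $L^2$, and put $L_1=LL^*$. For $k\ge1$ let $\eta_k=2^{-k-3}$. Choose $\delta_k>0$ smaller than $\eta_k/L^2$ and smaller than half of the number $\delta$ that the theorem provides for $\eta_k$. Next choose integers $R_k$ inductively, so large that $R_k$ is at least twice the corresponding threshold $R_0$, that
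\begin{equation}\label{eq:growth}
\eta_kR_k\ge2LL_1,\qquad \eta_{k+1}R_{k+1}\ge2\sqrt d\,L^2R_k,
\end{equation}
and that for a $\nu$-random point $y$, two independent samples of $m_y$ satisfy
\begin{equation}\label{eq:aligned}
|F'(F^{-1}(n))-n|\le\delta_kR_k/2\qquad\text{for all }n\in Q(2R_k)\cap\Z^d
\end{equation}
with probability at least $1-2^{-k}$.

\smallskip\noindent\emph{The tiles.}
By the Rokhlin lemma for free $\Z^d$-actions \cite{KW}, there is a Borel set $\Omega_k\subset\Omega$ whose translates by the points of $Q(R_k)\cap\Z^d$ are pairwise disjoint and cover $m$-measure at least $1-2^{-k}$. Through $\Omega_k$, each $z=(y,F)$ determines the disjoint subsets $F^{-1}(n+Q(R_k))$ of $[y]$, where $S^nz\in\Omega_k$. This family does not change under re-rooting. Choose $j_k$ so that, with probability at least $1-2^{-k}$, the closed ball of radius $2\sqrt dLR_k$ about $y$ lies in the $\RR_{j_k}$-class of $y$.

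Fix a Borel map $\xi:Y\times[0,1]\to\Omega$ such that $\xi(y,\cdot)$ sends Lebesgue measure to $m_y$. Let $\omega_1,\omega_2,\dots$ be independent and uniform in $[0,1]$. Give each $\RR_{j_k}$-class $D$ the chart $\xi(y_D,\omega_k)$, where $y_D$ is the first point of $D$ in a fixed Borel ordering of $Y$. The subsets determined by this chart that are contained in $D$ are called \emph{$k$-tiles}. The $k$-tiles are pairwise disjoint. Each of them, $a$, comes with a chart $F_a$ of the whole $\RR$-class, which we normalize so that $a=F_a^{-1}(Q(R_k))$. Write
\[
a[i]=F_a^{-1}\big(Q((1-i\eta_k)R_k)\big).
\]

A $k$-tile $a$ is a \emph{child} of a $(k+1)$-tile $b$ if $a\subset b[4]$, and the bijection
\[
G=F_b\circ F_a^{-1}-v,\qquad\text{where } v=F_b(F_a^{-1}(0)),
\]
satisfies $|G(n)-n|\le\delta_kR_k$ on $Q(R_k)$. A point $y$ is \emph{$k$-settled} if $y\in a[4]$ for some $k$-tile $a$ that is a child.

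Let $z_k$ be the chart of the $\RR_{j_k}$-class of $y$, re-rooted at $y$. Given $y$, the charts $z_k$ are independent with law $m_y$. Hence the following hold simultaneously, except with probability $O(2^{-k})$:
\begin{itemize}
\item for $i=k,k+1$, we have $z_i\in S^n\Omega_i$ for some $n\in Q((1-5\eta_i)R_i)$;
\item for $i=k,k+1$, the closed ball of radius $2\sqrt dLR_i$ about $y$ lies in one $\RR_{j_i}$-class;
\item the pair $z_k,z_{k+1}$ satisfies \eqref{eq:aligned}.
\end{itemize}
The first two properties give a $k$-tile $a$ and a $(k+1)$-tile $b$ with $y\in a[5]\cap b[5]$. By \eqref{eq:growth} we have $a\subset b[4]$, and by the third property $a$ is a child of $b$. So $y$ is $k$-settled. By the Borel--Cantelli lemma and Fubini's theorem, we can now \emph{fix} the numbers $\omega_k$ so that almost every $y$ is $k$-settled for all large $k$. From here on nothing is random.

\smallskip\noindent\emph{Inserting the children.}
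Let the $k$-tile $a$ be a child of $b$, with $G$ and $v$ as above. Theorem \ref{thm:gluing} gives an $L^*$-biLipschitz bijection $H$ that equals $G$ on $Q((1-3\eta_k)R_k)$ and is the identity outside $Q((1-2\eta_k)R_k)$. To make the choice Borel, take the first such $H$ in an enumeration of the finitely supported bijections of $\Z^d$. For $n\in Q(R_k)$ we have
\[
|G^{-1}(n)-n|\le L^2|n-G(n)|\le\eta_kR_k .
\]
Therefore the $L_1$-biLipschitz bijection $F_{a,b}=v+H^{-1}\circ(F_b-v)$ satisfies
\[
F_{a,b}=F_a+v\ \text{ on }a[3],\qquad F_{a,b}=F_b\ \text{ outside }a[1].
\]

Define maps $\widetilde F_b$ by recursion on the level. If $b$ is a $1$-tile, let $\widetilde F_b=F_b$. Otherwise let
\[
\widetilde F_b=\begin{cases}
\widetilde F_a+v&\text{on }a[3],\text{ for each child }a,\\
F_{a,b}&\text{on }a\smallsetminus a[3],\text{ for each child }a,\\
F_b&\text{elsewhere.}
\end{cases}
\]
Clearly $\widetilde F_b=F_b$ outside $b[4]$. We claim that $\widetilde F_b$ is a bijection onto $\Z^d$, and that on every closed ball of radius $L_1$ it agrees with some $L_1$-biLipschitz bijection of the class onto $\Z^d$.

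Both claims follow by induction. Two bijections that agree outside a set map that set onto the same image. Thus replacing $F_b$ by $F_{a,b}$ on $a$, and then $F_a+v$ by $\widetilde F_a+v$ on $a[3]$, preserves bijectivity. For the second claim we use \eqref{eq:growth}. A ball that meets $a[4]$ for some child $a$ lies in $a[3]$, where the induction hypothesis applies. A ball that meets $a[1]$ but not $a[4]$ lies in $a$, and $\widetilde F_b=F_{a,b}$ on it. On every other ball $\widetilde F_b=F_b$.

It follows that $\widetilde F_b$ is $L'$-biLipschitz, with $L'=\sqrt dL^2L_1$. Indeed, any two points $y,y'$ of the class are joined by a chain of at most $\sqrt dL\dist(y,y')$ steps of length at most $L$, which gives the upper bound. For the lower bound, let $n=\widetilde F_b(y)$ and let $n'$ be a neighbor of $n$ in $\Z^d$. The preimage of $n'$ under the bijection that agrees with $\widetilde F_b$ about $y$ is within $L_1$ of $y$, so it is also the preimage under $\widetilde F_b$. Hence $\widetilde F_b^{-1}$ is $\sqrt dL_1$-Lipschitz.

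\smallskip\noindent\emph{The limit.}
Suppose that $y$ is $k$-settled for all large $k$, and let $a_k$ be its $k$-tile. Then $a_k$ is a child of $a_{k+1}$, so $\widetilde F_{a_{k+1}}-\widetilde F_{a_k}$ is constant on $a_k[3]$. This set contains the ball of radius $\eta_kR_k/L$ about $y$, and these radii tend to infinity. Thus the maps $\widetilde F_{a_k}-\widetilde F_{a_k}(y)$ are eventually constant at each point of $[y]$. Their limit $F$ is $L'$-biLipschitz. It is onto, because the preimages of a given $n$ stay in a fixed finite ball.

Two such points $y$ in one class eventually lie in the same tiles. So up to an additive constant, $F$ depends only on the class. The formula $T^ny'=F^{-1}(F(y')+n)$ now defines the required Borel action.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:general}]
(1) An action $T$ gives the cocycle $c(y,T^ny)=n$. Conversely, let $c$ be given. The classes are uniformly discrete and $\RR$ is ergodic, so $|c|\le C\dist$ for one constant $C$. Apply Lemma \ref{lem:linear} to the cocycle $((y,F),n)\mapsto c(y,F^{-1}(n))$ over $(\Omega,m)$. Since $m$ is ergodic, there is a constant matrix $A$ such that
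\[
c(y,y')=AF(y')+o(\dist(y,y'))
\]
for $m$-almost every $(y,F)$. The matrix is invertible, because $c(y,\cdot)$ is a quasi-isometric embedding. So the random chart is aligned, and Proposition \ref{prop:derandomize} applies.

(2) For two charts of one class, let $A(F',F)$ be the matrix with $F'=A(F',F)F+o(\dist)$, if there is one. It is $L^2$-biLipschitz and does not depend on the root. If two of the matrices in
\[
A(F'',F)=A(F'',F')A(F',F)
\]
exist, then so does the third, and the identity holds. On pairs of independent samples $F,F'$ of $m_y$, re-rooting both charts at $F^{-1}(n)$ defines a measure preserving $\Z^d$-action, with cocycle $F'(F^{-1}(n))$. By Lemma \ref{lem:linear}, $A(F',F)$ exists almost surely.

The positive definite matrix
\[
q(y,F)=\int A(F',F)^{\mathsf T}A(F',F)\,dm_y(F')
\]
is $S$-invariant, so it equals a constant $q$. By the product rule, $A(F',F)^{\mathsf T}qA(F',F)=q$ almost surely. That is, $A(F',F)$ belongs to the group $O(q)$, which is conjugate to $O(d)$.

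By Fubini's theorem we can choose a Borel family of reference charts $F_y$ such that $A(F_y,F)$ exists and lies in $O(q)$ for $m$-almost every $(y,F)$. Then $\beta(y',y)=A(F_{y'},F_y)$ is a cocycle with values in $O(q)$. The map
\[
\Omega\to Y\times O(q),\qquad(y,F)\mapsto(y,A(F_y,F)),
\]
sends each $S$-orbit bijectively onto a class of the skew product. It therefore sends $m$ to an ergodic invariant measure $\nu'$ that projects to $\nu$. The disintegration of $m$ over $\nu'$ is a random chart for the skew product. Two of its samples satisfy $A(F_y,F)=A(F_y,F')$, so $A(F',F)$ is the identity. Thus it is aligned, and Proposition \ref{prop:derandomize} applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Clearly (2) implies (1). Conversely, let $\RR$ be the restriction to $Y$ of the orbit equivalence relation. It preserves the normalized transverse measure $\nu$ and is ergodic, and an $\RR$-invariant set is $\nu$-null exactly when its $\R^d$-saturation is $\mu$-null, see \cite[Proposition 4.3]{KPV}. Define $c$ by $y'=y+c(y,y')$, and put $\dist=|c|$. Then $c(y,\cdot)$ is an isometry of $[y]$ onto $\Lambda_y$. Theorem \ref{thm:general}(1) provides the action, and Proposition \ref{prop:derandomize} gives the bound on $L'$.
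\end{proof}

\appendix
\section{Lipschitz solutions of the divergence equation}\label{app}

\begin{proof}[Proof of Lemma \ref{lem:div}]
Here $C$ depends only on $d$. If $\Sigma=\{0\}$, take
\[
V(z)=z\int_0^1w(tz)t^{d-1}\,dt .
\]
Then $\dv V(z)=\int_0^1\frac{d}{dt}\big(t^dw(tz)\big)dt=w(z)$. The bounds $|V(z)|\le M|z|$ and $|DV|\le CM$, and the last assertion of the lemma, follow directly from the formula.

If $\Sigma=\partial B$, extend $w$ by zero and fix a smooth probability density $\omega$ supported in $B(0,1/2)$. Bogovski\u\i's formula \cite[\S III.3]{Ga} states that the field
\[
V(z)=\int K(z,u)\,w(z-u)\,du,\qquad K(z,u)=u\int_0^\infty\omega(z+tu)(1+t)^{d-1}dt,
\]
satisfies $\dv V=w-\omega\int w=w$. For $z,z-u\in\overline B$ we have
\[
|K|+|\partial_zK|\le C|u|^{1-d},\qquad|\partial_uK|\le C|u|^{-d}.
\]
The first bound gives the last assertion of the lemma. The integrand vanishes unless $z$ lies on a segment from $z-u\in B$ to a point of $B(0,1/2)$, and this forces $|u|\le3\tau(z)$. Hence $|V|\le CM\tau$.

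To bound $DV$ near $z_0\in B$, put $\tau_0=\tau(z_0)$. Using a smooth cut-off, write $w=w_1+w_2$, where $w_1$ is supported in $B(z_0,\tau_0/2)$ and is $(CM/\tau_0)$-Lipschitz, $w_2$ vanishes on $B(z_0,\tau_0/4)$, and both are bounded by $M$. For $w_1$, differentiate the formula as it stands. The contribution is at most
\[
\frac{CM}{\tau_0}\int_{|u|\le\tau_0}|u|^{1-d}\,du\le CM .
\]
For $w_2$, write the integral as $\int K(z,z-y)w_2(y)\,dy$ and differentiate the kernel. The contribution is at most
\[
CM\int_{\tau_0/8\le|u|\le4\tau_0}|u|^{-d}\,du\le CM .
\]
Thus $V$ is $CM$-Lipschitz.
\end{proof}

\end{document}
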